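\documentclass[reqno,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The parallelogram law and fixed points of groups of automorphisms of operator balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Ostrovskii, Shulman and Turowska on groups of biholomorphic automorphisms of the unit ball of $L(K,H)$, $\dim K<\infty$. It says that such a group fixes a point if and only if it has an orbit separated from the boundary, and if and only if it is equicontinuous. We apply the parallelogram law to the function $(1-X^*X)^{-1}$ and obtain the fixed point as the norm limit of a minimizing sequence. No invariant metric and no weak compactness are needed. As an application we recover the unitarizability of bounded representations preserving a form with finitely many negative squares, with a smaller bound for the similarity constant.
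\bigskip

\section{Introduction}\label{S:intro}

Throughout, $K$ and $H$ are non-zero complex Hilbert spaces, and $L(K,H)$ is the space of bounded operators from $K$ to $H$. The {\it operator ball} is $\B=\{X\in L(K,H):\|X\|<1\}$. An {\it automorphism} of $\B$ is a holomorphic bijection $\B\to\B$ with holomorphic inverse. A set $M\subset\B$ is {\it separated from the boundary} when $\sup_{X\in M}\|X\|<1$.

A group $G$ of automorphisms is {\it elliptic} when each of its orbits is separated from the boundary. It is {\it equicontinuous} when to every $\varepsilon>0$ there corresponds $\delta>0$ such that $\|g(X)-g(Y)\|<\varepsilon$ whenever $g\in G$, $X,Y\in\B$ and $\|X-Y\|<\delta$. Our purpose is to give an elementary proof of the following result.

\begin{theorem}[Ostrovskii, Shulman, Turowska]\label{main}
Suppose that $K$ is finite-dimensional, and let $G$ be a group of automorphisms of $\B$. Then each of the following conditions implies the other three:

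{\rm (i)} $G$ is elliptic;

{\rm (ii)} some orbit of $G$ is separated from the boundary;

{\rm (iii)} $G$ is equicontinuous;

{\rm (iv)} some point of $\B$ is fixed by all elements of $G$.
\end{theorem}

\begin{remark}
The space $H$ need not be separable. The assumption on $K$ enters the proof only once, when we take traces of operators on $K$ in Proposition \ref{fixed}.
\end{remark}

The case $\dim K=1$ goes back to Shulman \cite{Sh}. For separable $H$ the theorem is \cite[Theorem 1.1]{OST}. The proof there uses Shafrir's results on the hyperbolicity of the Carath\'eodory metric, a form of normal structure for weakly compact sets, and a minimal invariant set supplied by Zorn's lemma. In \cite{OST2} the same authors replaced Shafrir's theory by a midpoint argument and removed separability, while retaining the other two steps. Kissin, Shulman and Turovskii \cite{KST} used this scheme to estimate the norm of the fixed point.

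The implication (ii) $\Rightarrow$ (iv) can also be reached through differential geometry. With a suitable Riemannian metric, $\B$ is a complete CAT(0) space (see Duchesne \cite{Du}). Once the automorphisms are shown to preserve this metric, the Bruhat--Tits fixed point theorem \cite{BT} applies. For the use of that theorem in similarity problems see \cite{Mi,MS}.
\medskip

We take two ideas from this literature. One is to write a pair of points as the image of $A,-A$ under an automorphism \cite[Lemma 3.2]{OST2}. The other is the minimizing sequence argument by which circumcenters are found in CAT(0) spaces \cite[Proposition II.2.7]{BH}. Our contribution is Lemma \ref{midpoint}, which replaces both normal structure and the CAT(0) inequality, and is proved by adding two copies of a classical identity. The quantity to be minimized is
$$\sup_{g\in G}\ \tr\,(1-g(X)^*g(X))^{-1}.$$
It is $G$-invariant by definition, so we need neither an invariant distance nor a description of the linear isometries of $L(K,H)$. We also replace the spectral computation of \cite{OST} for equicontinuous groups by an argument of a few lines.

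Theorem \ref{main} is proved in Sections \ref{S:mobius}--\ref{S:fixed}. Section \ref{S:orthog} contains the application to representations.

\section{M\"obius transformations}\label{S:mobius}

For $B,X\in\B$ put
\begin{equation}\label{mobius}
M_B(X)=(1-BB^*)^{-1/2}(B+X)(1+B^*X)^{-1}(1-B^*B)^{1/2}.
\end{equation}
We quote three classical facts. The last two hold for the open unit ball of any complex Banach space.
\medskip

\noindent{\bf (1)} The map $M_B$ is an automorphism of $\B$, with $M_B(0)=B$ and $M_B^{-1}=M_{-B}$ \cite[Theorem~2]{Ha74}.
\medskip

\noindent{\bf (2)} (Schwarz lemma) If $F:\B\to\B$ is holomorphic and $F(0)=0$, then $\|F(X)\|\le\|X\|$ for all $X\in\B$ (see \cite{FV}).
\medskip

\noindent{\bf (3)} (Cartan's linearity theorem) An automorphism of $\B$ which fixes $0$ is the restriction of a linear isometry (see \cite{Ha69,FV}).
\medskip

Applying (3) to $M_{-g(0)}\circ g$, we can write any automorphism $g$ as
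\begin{equation}\label{factor}
g=M_{g(0)}\circ h,\qquad h\text{ a linear isometry}.
\end{equation}
For $X\in\B$ define a positive operator on $K$ by
$$R(X)=(1-X^*X)^{-1}=1+X^*X+(X^*X)^2+\cdots.$$
Clearly $R(-X)=R(X)\ge 1+X^*X$ and $\|R(X)\|=(1-\|X\|^2)^{-1}$. The following identity is well known; we include its verification.

\begin{lemma}\label{identity}
For all $B,X\in\B$,
\begin{equation}\label{R}
R(M_B(X))=R(B)^{1/2}(1+B^*X)\,R(X)\,(1+X^*B)R(B)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=R(B)$ and $Q=(1-BB^*)^{-1}$. Then $QB=BP$, $P-B^*QB=1$ and $Q-BPB^*=1$. Opening the brackets, we therefore get
$$(1+X^*B)P(1+B^*X)-(B+X)^*Q(B+X)=1-X^*X.$$
Multiply by $W=(1+B^*X)^{-1}P^{-1/2}$ on the right and by $W^*$ on the left. The result is $1-M_B(X)^*M_B(X)=W^*(1-X^*X)W$, and it remains to take inverses.
\end{proof}

\begin{corollary}\label{separated}
If $g$ is an automorphism and $0<r<1$, then $g(r\B)$ is separated from the boundary.
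\end{corollary}

\begin{proof}
By \eqref{factor} and \eqref{R}, $\|R(g(X))\|\le 4\|R(g(0))\|(1-r^2)^{-1}$ for $X\in r\B$.
\end{proof}

\section{The midpoint inequality}\label{S:midpoint}

\begin{lemma}\label{midpoint}
For any $X,Y\in\B$ there is $C\in\B$ such that, for every automorphism $g$, the operator
$$\Delta_g=R(g(X))+R(g(Y))-2R(g(C))$$
satisfies $\Delta_g\ge0$ and $\|\Delta_g\|\ge\frac12\|X-Y\|^2$.
\end{lemma}

\begin{proof}
First we put $X$ and $Y$ in symmetric position. Set
$$E=M_{-Y}(X),\qquad S=(1-E^*E)^{1/2},\qquad A=E(1+S)^{-1}\in\B.$$
Then $1+A^*A=1+(1-S^2)(1+S)^{-2}=2(1+S)^{-1}$. Since $(1-AA^*)^{-1/2}A=A(1-A^*A)^{-1/2}$, formula \eqref{mobius} gives $M_A(A)=2A(1+A^*A)^{-1}=E$. Also $M_A(-A)=0$. So the automorphism $u=M_Y\circ M_A$ satisfies
$$u(A)=X,\qquad u(-A)=Y.$$
The Schwarz lemma, applied to the map $Z\mapsto\frac12(u(Z)-u(-Z))$, shows that $\frac12\|X-Y\|\le\|A\|$. We take $C=u(0)$.

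Now let $g$ be any automorphism. By \eqref{factor}, $g\circ u=M_B\circ h$, where $B=g(C)$ and $h$ is a linear isometry. For $Z=h(A)$ we have
$$g(X)=M_B(Z),\qquad g(Y)=M_B(-Z),\qquad \|Z\|=\|A\|.$$
Add the identities \eqref{R} for $Z$ and for $-Z$. As in the parallelogram law, the cross terms cancel:
\[\begin{split}
\Delta_g&=2R(B)^{1/2}\bigl(R(Z)-1+B^*ZR(Z)Z^*B\bigr)R(B)^{1/2}\\
&\ge 2R(B)^{1/2}Z^*ZR(B)^{1/2}\ge0.
\end{split}\]
Since $R(B)^{-1/2}$ is a contraction, $\|\Delta_g\|\ge2\|ZR(B)^{1/2}\|^2\ge2\|Z\|^2\ge\frac12\|X-Y\|^2$.
\end{proof}

\section{Fixed points}\label{S:fixed}

We obtain the fixed point together with the norm estimate of \cite[Lemma 4.3]{KST}.

\begin{proposition}\label{fixed}
Let $\dim K<\infty$ and $0\le r<1$. If a group $G$ of automorphisms of $\B$ has an orbit contained in $\{X:\|X\|\le r\}$, then it has a fixed point $D$ with $\|D\|\le r$.
\end{proposition}

\begin{proof}
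The set
$$\cS=\{X\in\B:\ \|g(X)\|\le r\text{ for all }g\in G\}$$
is non-empty, $G$-invariant, and a closed subset of $\{X:\|X\|\le r\}$. The function
$$f(X)=\sup_{g\in G}\tr R(g(X)),\qquad X\in\cS,$$
is finite, non-negative and constant on orbits. Let $m$ be its infimum.

Given $X,Y\in\cS$, choose $C$ by Lemma \ref{midpoint}. Since $\Delta_g\ge0$, we have $R(g(C))\le(1-r^2)^{-1}$ for all $g\in G$, that is, $C\in\cS$. Since $\tr\Delta_g\ge\|\Delta_g\|$, we also have
$$2\tr R(g(C))+\tfrac12\|X-Y\|^2\le f(X)+f(Y).$$
Taking the supremum over $g\in G$ and using $f(C)\ge m$, we obtain
\begin{equation}\label{cauchy}
\tfrac12\|X-Y\|^2\le f(X)+f(Y)-2m\qquad(X,Y\in\cS).
\end{equation}

Choose $X_k\in\cS$ with $f(X_k)\to m$. By \eqref{cauchy} this is a Cauchy sequence, so it converges to some $D\in\cS$. For $g\in G$ the same inequality gives $\|X_k-g(X_k)\|^2\le4(f(X_k)-m)\to0$. Hence $g(D)=D$.
\end{proof}

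\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Trivially (i) implies (ii), and (ii) implies (iv) by Proposition \ref{fixed}.
\medskip

(iv) $\Rightarrow$ (iii). Each $M_B$ is a Lipschitz map on $\B$, because all factors in \eqref{mobius} are bounded Lipschitz functions of $X$. For the third factor this follows from $\|(1+B^*X)^{-1}\|\le(1-\|B\|)^{-1}$ and
$$(1+B^*X)^{-1}-(1+B^*Y)^{-1}=(1+B^*X)^{-1}B^*(Y-X)(1+B^*Y)^{-1}.$$
If $G$ fixes $D$, then by fact (3) each $g\in G$ has the form $M_D\circ h\circ M_{-D}$ with an isometry $h$. So the elements of $G$ have a common Lipschitz constant.
\medskip

(iii) $\Rightarrow$ (i). Let $\|X\|<r<1$, and let $\delta\in(0,1)$ correspond to $\varepsilon=r-\|X\|$. Fix $g\in G$. If $Y\in\B$ and $\|Y-g(X)\|<\delta$, then $\|g^{-1}(Y)-X\|<\varepsilon$, so $Y\in g(r\B)$. By Corollary \ref{separated}, the set of all such $Y$ is separated from the boundary. This forces $\|g(X)\|\le1-\delta$, for otherwise the set would contain $t\,g(X)/\|g(X)\|$ for all $t\in[\|g(X)\|,1)$. As $\delta$ does not depend on $g$, the orbit of $X$ is separated from the boundary.
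\end{proof}

\section{Orthogonalization}\label{S:orthog}

Let $\cH=H\oplus K$, $\dim K<\infty$, $J=1_H\oplus(-1_K)$ and $\eta(z)=(Jz,z)$. The existence of $V$ in the next theorem was established in \cite{OST}. In \cite[Theorem 4.1]{KST} the similarity constant was bounded by $2c^2+1$. As in these papers, we use the standard action on negative subspaces.

\begin{theorem}\label{orth}
Let $\pi$ be a representation of a group $G$ on $\cH$ which preserves $\eta$, and suppose that $c=\sup_{g\in G}\|\pi(g)\|<\infty$. Then there is an invertible operator $V$ with $\|V\|\,\|V^{-1}\|\le c^2$ such that all operators $V\pi(g)V^{-1}$ are unitary.
\end{theorem}

\begin{proof}
A subspace on which $\eta$ is negative definite meets $H$ trivially. Hence the subspaces of this kind of dimension $\dim K$ are exactly the graphs $L(X)=\{Xy\oplus y:y\in K\}$, $X\in\B$. An invertible operator $T=(T_{ij})$ preserving $\eta$ satisfies $T^*JT=J$ and permutes these graphs:
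$$TL(X)=L(w_T(X)),\qquad w_T(X)=(T_{11}X+T_{12})(T_{21}X+T_{22})^{-1}.$$
Thus $T\mapsto w_T$ is a homomorphism into the group of automorphisms of $\B$.

For $X\in\B$ put
$$N=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad P_X=(1-N)(1+N)^{-1}.$$
The operator $N$ is selfadjoint, $\|N\|=\|X\|$, and $JN=-NJ$, so its spectrum is symmetric about $0$. Therefore $P_X$ is positive and
\begin{equation}\label{norm}
\|P_X\|=\|P_X^{-1}\|=\frac{1+\|X\|}{1-\|X\|}.
\end{equation}
The operator $JP_X=(1+N)J(1+N)^{-1}$ equals $-1$ on $(1+N)K=L(X)$. It equals $1$ on $(1+N)H=\{x\oplus X^*x:x\in H\}$, which is the orthogonal complement of $L(X)$ with respect to $(J\cdot,\cdot)$. This description shows that
\begin{equation}\label{equiv}
JP_{w_T(X)}=T\,JP_X\,T^{-1}.
\end{equation}

Define $r\in[0,1)$ by $(1+r)/(1-r)=c^2$. Taking $X=0$ in \eqref{equiv} and using \eqref{norm}, we get $\|w_{\pi(g)}(0)\|\le r$ for all $g\in G$. By Proposition \ref{fixed}, the maps $w_{\pi(g)}$ have a common fixed point $D$ with $\|D\|\le r$. By \eqref{equiv}, each $T=\pi(g)$ commutes with $JP_D$, whence
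$$T^*P_DT=T^*J(JP_D)T=T^*JT(JP_D)=P_D.$$
So $VTV^{-1}$ is unitary for $V=P_D^{1/2}$, and $\|V\|\,\|V^{-1}\|\le c^2$ by \eqref{norm}.
\end{proof}

\end{document}
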